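\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\adic}{adic}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\MC}{MC}
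\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\LagThick}{LagThick}
\DeclareMathOperator{\LagFol}{LagFol}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title[Poisson structures and Lagrangian thickenings]{Shifted Poisson structures and Lagrangian thickenings through the Euler vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Tomi\'c's theorem that the $n$-shifted Poisson structures on a derived scheme locally of finite presentation form the same space as its $(n+1)$-shifted Lagrangian thickenings. A Lagrangian thickening is a filtered deformation of a shifted cotangent bundle, and the Euler vector field shows that these deformations are the Hamiltonian ones. The proof uses neither coisotropic structures nor Koszul duality for Lie algebroids.
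\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Polyvector fields on a manifold $M$ are the functions on the graded symplectic manifold $T^*[1]M$. A Poisson bivector $\pi$ gives a differential $[\pi,-]$ on them, which raises the weight by one and preserves the symplectic form. Every differential with these two properties arises in this way, because contraction with the Euler vector field produces a Hamiltonian. This description of Poisson manifolds appears in the work of Roytenberg \cite{Roy} and \v{S}evera \cite{Sev}.

In derived geometry, shifted symplectic and Lagrangian structures were introduced in \cite{PTVV}, and shifted Poisson structures in \cite{CPTVV} and \cite{Pri}. The derived form of the description above says that an $n$-shifted Poisson structure on $X$ amounts to an $(n+1)$-shifted Lagrangian map from $X$ to a formal thickening. The idea is usually attributed to Costello and Rozenblyum. Spaide \cite{Spa} took it as a definition, and Calaque \cite[Conjecture 3.4]{Cal} and Safronov \cite[\S3.2]{Saf} stated it as a conjecture. Calaque proposed to treat the thickening as a deformed shifted cotangent bundle, and the corresponding degeneration was constructed in \cite[Corollary 5.13]{CS}. Related local models appear in \cite{JS,PS,BY}.

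Tomi\'c proved the conjecture for derived schemes \cite{To1}, and later used a relative version of this result to treat prestacks \cite{To2}. The proof passes from thickenings to derived foliations by the Koszul duality theorems of Brantner--Magidson--Nuiten \cite{BMN} and Fu \cite{Fu}. It then rebuilds the theory of coisotropic structures of Melani and Safronov \cite{MS} for complete filtered complexes. This includes brace and Swiss-cheese operads, and the comparison of non-degenerate coisotropic structures with Lagrangian ones.

\subsection{Main results}
We prove the main theorem of \cite{To1}, in the same generality, without these tools.

\begin{theorem}[\ref{thm:main}]
For every derived scheme $X$ locally of finite presentation over a field of characteristic zero, and every integer $n$,
\[\Pois(X,n)\simeq\LagThick(X,n+1).\]
\end{theorem}

The reason is the following computation. Let $P$ be the algebra of shifted polyvectors on an affine chart, graded by weight, and let $\omega$ be its canonical symplectic form. For $w\geq1$, consider
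\begin{equation}\label{eq:key}
P_{w+1}\xrightarrow{\,f\mapsto\{f,-\}\,}\Der(P)_w\xrightarrow{\,v\mapsto \mathcal L_v\omega\,}\Omega^2(P)_{w+1}\longrightarrow\Omega^3(P)_{w+1}\longrightarrow\cdots.
\end{equation}
The first term governs Poisson structures. The remaining terms govern filtered deformations of $(P,\omega)$. Once $\omega$ is used to identify vector fields with $1$-forms, \eqref{eq:key} is the de Rham complex of $P$ in weight $w+1$, and the Euler vector field contracts it. So the two deformation problems agree. The proof has three steps.
\begin{itemize}
\item In Section~\ref{sec:formal} we identify thickenings and their forms with filtered algebras and their forms. Both kinds of object define functors on one category of test algebras, and we show that they define the same functors. The resulting statements are special cases of results in \cite{BMN,Fu,To1}, but we prove them directly.
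\item In Section~\ref{sec:euler} we deduce the affine case from \eqref{eq:key}.
\item In Section~\ref{sec:proof} we make the affine equivalence natural, and glue.
\end{itemize}
Beyond the definitions and standard higher algebra, the outside inputs are the Goldman--Millson theorem, the Hochschild--Kostant--Rosenberg theorem, and elementary deformation theory of prestacks. Each is stated where it is needed. No result of \cite{To1,To2,BMN,Fu} is used.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic zero and $m=n+1$. Algebras are commutative dg $k$-algebras. We write $\pi_j=H^{-j}$, and $|V|=\Map(k,V)$ for a complex $V$. Categories are $\infty$-categories and constructions are derived, unless they are called strict. Let $\cR$ be the category of connective algebras almost of finite presentation. An algebra or module is \defterm{finite cell} if it is built by attaching finitely many cells. For algebras in $\cR$ we require these cells to have degree $\leq0$.

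\subsection{Graded and filtered algebras}
Gradings are by weights $w\geq0$. A filtered complex is a tower $\cdots\to F^1M\to F^0M$, and it is \defterm{complete} if its limit is zero. We write $M(i)$ for the shift of weights by $i$, with ordinary complexes placed in weight $0$. The functors $F^0$ and $\gr$ are symmetric monoidal for Day convolution and preserve limits and colimits. The functor $\gr$ is conservative on complete objects. For a graded algebra $D$, the functor $-\otimes_DD_0$ is conservative on graded modules, as one sees in the lowest nonzero weight.

For a filtered algebra $C$, put $\aug C=(F^0C\to\gr^0C)$. The functor $\aug$ has a left adjoint, written $\adic$. The functor $\gr$ has a right adjoint $\rho$, given by $F^i\rho D=D_i$ with zero transition maps. The algebra $\gr^0\rho D$ inherits from $D$ a grading concentrated in weights $0$ and $1$, so it is a trivial square-zero extension:
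\begin{equation}\label{eq:rho}
\aug\rho D=(D_0\to D_0\oplus D_1[1]).
\end{equation}

We write $\DR(C'/C)$ for the Hodge-completed de Rham algebra. It is initial among $C$-algebras with a complete filtration, called the Hodge filtration, and a map of $C$-algebras from $C'$ to the zeroth graded piece. The Hodge filtration $\DR^{\geq p}$ has graded pieces $\wedge^p\LL_{C'/C}[-p]$. These constructions also make sense inside graded or filtered complexes, and they commute with $F^0$ and $\gr$. For complete filtered algebras we complete them, after which they still commute with $\gr$.

Complete filtered algebras are presented by strict algebras with a complete filtration by subcomplexes \cite[\S2]{CCN}. Weak equivalences are detected on $\gr$, and fibrations are the maps that are surjective on each $F^i$. Let $\nabla_q$ be the algebra of polynomial forms on the $q$-simplex. For cofibrant $B$ we have $\Map(B,B')=\Hom(B,B'\widehat\otimes\nabla_\bullet)$.

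\subsection{Twisting by Maurer--Cartan elements}
Let $\fg$ be a strict dg Lie algebra graded in positive weights. The $q$-simplices of the Kan complex $\MC(\fg)$ are the Maurer--Cartan elements of $\prod_w\fg_w\otimes\nabla_q$. The functor $\MC$ takes surjections to Kan fibrations. By the Goldman--Millson theorem, it takes quasi-isomorphisms to equivalences \cite{Hin1,DRo}.

For a strict graded dg $\fg$-module $V$ and a $q$-simplex $\pi$, set
\[V^\pi=\Big(\prod_{w\geq0}V_w\otimes\nabla_q,\ d+\pi\Big).\]
This is a complete filtered complex with $\gr V^\pi\simeq V$. In particular, twisting preserves quasi-isomorphisms. We allow strict models to have acyclic components in negative weights, which the formula discards.

Suppose $\fg$ acts by derivations on a cofibrant graded algebra $P$. Then it acts by Lie derivatives on the strict de Rham complex $\Omega(P)=\prod_p\Omega^p(P)[-p]$. The universal property of $\DR$ gives a natural map
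\begin{equation}\label{eq:DRtwist}
\DR^{\geq2}(P^\pi)\xrightarrow{\ \sim\ }\Omega^{\geq2}(P)^\pi,
\end{equation}
which is an equivalence because it is one on the graded pieces of the two filtrations.

We will define maps out of $\MC(\fg)$ by giving functors on its category of simplices, which has the same homotopy type. The next lemma is a form of the filtered models of Halperin--Stasheff \cite{HS} and of a theorem of Hinich \cite{Hin2}.

\begin{lm}\label{lm:def}
Let $P$ be a strict finite cell graded algebra, and let $\fd$ be its Lie algebra of derivations of positive weight. Let $\Def(P)$ be the space of complete filtered algebras $B$ with an equivalence $P\simeq\gr B$. Then $P^Q$ is cofibrant for every vertex $Q$ of $\MC(\fd)$, and $Q\mapsto P^Q$ is an equivalence $\MC(\fd)\to\Def(P)$.
\end{lm}
\begin{proof}
\emph{Lifting.} Let $E\to E'$ be a trivial fibration with kernel $K$. Suppose given a map $P^Q\to E'$ and a lift $\phi_0\colon P\to\gr E$ of its associated graded. Lifting the generators gives a filtered multiplicative lift $\phi$ inducing $\phi_0$. If the derivation $d\phi-\phi(d+Q)$ raises the filtration by $w\geq1$, its leading term is a cocycle in the acyclic complex $\Der(P,\gr K)_w$. Changing $\phi$ by a primitive removes this term. In the limit we get a lift $P^Q\to E$ inducing $\phi_0$.

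Since $P$ is cofibrant, some $\phi_0$ always exists, so $P^Q$ is cofibrant. Applied to horns, the lifting property shows that
\[\Hom(P^Q,P^{Q'}\widehat\otimes\nabla_\bullet)\to\Hom(P,P\otimes\nabla_\bullet)\]
is a Kan fibration. Its fibre $I(Q,Q')$ over the identity is therefore the space of paths from $P^Q$ to $P^{Q'}$ in $\Def(P)$.

\emph{Path spaces.} The gauge group $\Gamma_q=\exp(\prod_w\fd_w\otimes\nabla_q)^0$ acts on $\MC(\fd)_q$, and $Q\mapsto P^Q$ extends to the action groupoids. The simplicial group $\Gamma_\bullet$ is contractible, since each $\nabla^j_\bullet$ is \cite[\S1]{BG}. So the simplicial action groupoid has the homotopy type of $\MC(\fd)$.

Every $q$-simplex is gauge equivalent to a constant one. Indeed, the leading term of its difference from its value at a vertex is a cocycle in the acyclic complex $\fd_w\otimes\ker(\nabla_q\to k)$, and can be gauged away. We may thus restrict to constant objects. What remains is the simplicial groupoid with morphism spaces $I(Q,Q')$. Hence our map is an equivalence on path spaces.

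\emph{Components.} Let $B$ be strict, with a quasi-isomorphism $P\to\gr B$. Start with $Q=0$ and any filtered multiplicative lift $\phi\colon\prod_wP_w\to B$. If $(d+Q)^2$ and $d\phi-\phi(d+Q)$ raise the filtration by $w\geq1$, their leading terms form a cocycle in the cone of the quasi-isomorphism $\Der(P,P)_w\to\Der(P,\gr B)_w$. Changing $(Q,\phi)$ by a primitive removes them. In the limit we get a weak equivalence $P^Q\to B$ inducing the given map on $\gr$.
\end{proof}

\subsection{Shifted Poisson structures}\label{ssec:pois}
A \defterm{graded Poisson algebra} will mean a graded algebra $P$ with a Poisson bracket of degree $-m$ and weight $-1$. Then $P[m]$ is a graded dg Lie algebra if $P_{w+1}[m]$ is given weight $w$. We write $\fg_P=P_{\geq2}[m]$ for its part of positive weight. For cofibrant $A$, the Schouten bracket makes
\[\Pol(A)=\bigoplus_w\Hom_A\big(\Sym^w_A(\Omega^1_A[m]),A\big)\]
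a graded Poisson algebra.

Let $X$ be a derived scheme locally of finite presentation. We recall the definition of \cite[\S\S1.4, 3.1]{CPTVV} in Maurer--Cartan form. Polyvectors define a functor $U\mapsto\Pol(U)$ from affine opens of $X$ to the $\infty$-category of graded Poisson algebras, with weight zero part $\cO_X$. Then $\Pois(-,n)$ is the Zariski sheaf whose value on an affine open $U$ is $\MC(\fg_{\Pol(U)})$. By \cite{Mel}, this is also the space of $\mathbb P_{n+1}$-structures on $\cO(U)$ extending its product.

\section{Formal thickenings, foliations, and their forms}\label{sec:formal}

\subsection{Prestacks and Lagrangian thickenings}
A prestack is \defterm{convergent} if it preserves limits of Postnikov towers. It \defterm{has a deformation theory} if it also preserves pullbacks along \defterm{nilpotent extensions}, the maps that are surjective on $\pi_0$ with nilpotent kernel. A map $X\to Y$ of convergent prestacks is \defterm{lafp} (locally almost of finite presentation) if
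\[\colim X(R_\alpha)\simeq X(R)\times_{Y(R)}\colim Y(R_\alpha)\]
for every $r$ and every filtered colimit $R=\colim R_\alpha$ of $r$-truncated algebras. Taking $Y=*$ defines lafp prestacks. These are the same as convergent functors on $\cR$. We use three standard facts about them \cite[Chapter 1]{GR}.
\begin{enumerate}
\item[(D1)] An lafp prestack has a deformation theory and a perfect cotangent complex if and only if its restriction to $\cR$ has a perfect cotangent complex and preserves the pullbacks $R\times_{R\oplus M[1]}R$ that define square-zero extensions.
\item[(D2)] A map of such prestacks is an equivalence if it is one on reduced algebras and on cotangent complexes at reduced points.
\item[(D3)] Such a prestack is a Zariski sheaf on $\cR$ if it is one on reduced algebras.
\end{enumerate}
The first comes from approximation by objects of finite type. The other two come from writing $R\to R_\red$ as a tower of square-zero extensions.

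Let $X$ be a derived scheme locally of finite presentation. A \defterm{formal thickening} of $X$ is an lafp map $f\colon X\to Y$ that is an equivalence on reduced algebras, where $Y$ has a deformation theory. Put $\DR(Y)=\lim_{\Spec R\to Y}\DR(R)$. An \defterm{isotropic structure} on $f$ is a point of
\[\big|\fib\big(\DR^{\geq2}(Y)\to\DR^{\geq2}(X)\big)[m+2]\big|.\]
Suppose that $Y$ has a perfect cotangent complex. The natural map $\Gamma(Y,\wedge^2\LL_Y)\to\lim\wedge^2\LL_R$ is an equivalence \cite[Theorem 2.6]{CS}, and this defines the underlying $2$-form. The isotropic structure is \defterm{Lagrangian} if the induced maps $\TT_Y\to\LL_Y[m]$ and $\TT_{X/Y}\to\LL_X[m-1]$ are equivalences. As in \cite{To1}, $\LagThick(X,m)$ is the space of formal thickenings with a Lagrangian structure.

\begin{lm}\label{lm:lafp}
If a formal thickening $Y$ of $X$ has a perfect cotangent complex, then $Y$ is lafp.
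\end{lm}
\begin{proof}
Let $R=\colim R_\alpha$ be as above. We show that the fibre of $\colim Y(R_\alpha)\to Y(R)$ at a point $y$ is contractible. If $y$ lifts to $X$, this holds because $X$ and $f$ are lafp.

In general, $y$ lifts to $X$ over $R_\red$. This ring is the filtered colimit of the $\pi_0R/I$ with $I$ nilpotent and finitely generated. Since $f$ is lafp, $y$ lifts over some $\pi_0R/I$. We may assume that $I$ is generated by a nilpotent ideal $J\subset\pi_0R_{\alpha_0}$, with $\alpha_0$ initial. The Postnikov tower and the powers of $J$ factor $R_\alpha\to\pi_0R_\alpha/J\pi_0R_\alpha$ into finitely many square-zero extensions, functorially in $\alpha$. Lifts of a point $z$ along a square-zero extension by $M$ are null-homotopies of a map $z^*\LL_Y\to M[1]$. These spaces commute with filtered colimits because $\LL_Y$ is perfect. So the fibre in question does not change along the tower, and it is contractible at the bottom.
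\end{proof}

The functor $\DR$ is convergent, since the connectivity of $\wedge^p\LL_R\to\wedge^p\LL_{\tau_{\leq r}R}$ tends to infinity with $r$. For lafp $Y$, the limit defining $\DR(Y)$ can therefore be taken over $\cR$. From now on we regard these prestacks as functors on $\cR$.

\subsection{Test algebras}
Call a filtered complex $M$ \defterm{pro-zero} if every $F^iM$ is connective and every tower $\pi_jF^\bullet M$ is pro-zero. Such a complex is complete. The next lemma says that the usual operations on pro-zero objects need no completion, so that they commute with $F^0$.

\begin{lm}\label{lm:prozero}
Uncompleted tensor products of pro-zero modules over a pro-zero algebra are pro-zero. So is the uncompleted module $\wedge^p\LL_{C'/C}$, for a map $C\to C'$ of pro-zero algebras.
\end{lm}
\begin{proof}
Pro-zero complexes are closed under retracts and finite colimits. They are closed under geometric realizations, since $\pi_j$ depends only on a finite skeleton. We have $F^i(M\otimes M')=\colim_{a+b\geq i}F^aM\otimes F^bM'$. The map from $F^{2i}$ to $F^i$ factors through the colimit over $\max(a,b)\geq i$, which is the pushout of
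\[F^iM\otimes F^0M'\leftarrow F^iM\otimes F^iM'\to F^0M\otimes F^iM'.\]
These three towers are pro-zero by the K\"unneth formula, so $M\otimes M'$ is pro-zero. The bar construction gives the relative case. Finally, the Hochschild--Kostant--Rosenberg theorem, applied to Rees algebras, gives $C'\otimes_{C'\otimes_CC'}C'\simeq\bigoplus_p\wedge^p\LL_{C'/C}[p]$.
\end{proof}

\begin{defn}
A \defterm{test algebra} is a pro-zero filtered algebra $C$ such that $F^0C\in\cR$ and each $F^iC$ is almost perfect over $F^0C$. Let $\cT$ be the category of test algebras. Let $\cT^{\gr}$ be the category of connective graded algebras $D$ such that $D_0\in\cR$ and each $D_i$ is almost perfect over $D_0$. Let $\cE$ be the category of nilpotent extensions $R\to R'$ in $\cR$, with commutative squares as morphisms.
\end{defn}

The adjunction $\gr\dashv\rho$ restricts to $\cT$ and $\cT^{\gr}$. The functor $\aug$ sends $\cT$ to $\cE$, since $\pi_0F^iC\to\pi_0F^0C$ vanishes for large $i$.

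\begin{lm}\label{lm:adic}
For $(R\to R')\in\cE$, the algebra $C=\adic(R\to R')$ is a test algebra with $\aug C\simeq(R\to R')$. The ring $\bigoplus_i\pi_0F^iC$ is generated in weights $0$ and $1$.
\end{lm}
\begin{proof}
Attach cells $x_a$ and $y_b$ in order to match the homotopy groups of $R$ and of $\fib(R\to R')$, respectively. This presents the extension as a map of cell algebras $k[x,y]\to k[x]$ killing the $y_b$. By the Noetherian property, finitely many cells suffice in each degree $\leq0$. The left adjoint $\adic$ turns them into cells of weights $0$ and $1$. So $F^iC=(y)^i$, which gives all the claims except that $C$ is pro-zero.

Each $\bigoplus_i\pi_jF^iC$ is a finitely generated module over $\bigoplus_i\pi_0F^iC$. This ring is generated over $\pi_0R$ by the $y_b$ of degree $0$. Choose $e$ such that their $e$-th powers vanish in $\pi_0R$. For large $i$, every element of $\pi_jF^iC$ is a sum of multiples of the $y_b^e\in\pi_0F^eC$, and so it maps to zero in $\pi_jF^{i-e}C$.
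\end{proof}

Write $\widetilde R=\adic(R\to R_\red)$. These algebras also underlie the formal localization of \cite{CPTVV}. By the lemma, a nilpotent extension $R\to R'$ induces surjections $\pi_0F^i\widetilde R\to\pi_0F^i\widetilde{R'}$.

Let $h$ be a functor to spaces and $G$ a functor with the same source. We write $G(h)$ for the limit of $G(C)$ over pairs $(C,x\in h(C))$. An adjunction $u\dashv v$ gives
\begin{equation}\label{eq:adj}
(G\circ u)(h)\simeq G(h\circ v).
\end{equation}
Put $G_p(C)=\wedge^p\LL_C$, so that $G_0(C)=C$. For a graded algebra $P$, let $h_P=\Map(P,-)$ on $\cT^{\gr}$. The following argument is the one used by Monier \cite{Mon} to compute functions on linear stacks.

\begin{lm}\label{lm:linear}
Let $A\in\cR$, let $N$ be a finite cell $A$-module, and let $P=\Sym_A(N(1))$. Then $G_p(P)\to G_p(h_P)$ is an equivalence for all $p\geq0$.
\end{lm}
\begin{proof}
We use induction on the top degree of the cells of $N$. If it is $\leq0$, then $P\in\cT^{\gr}$ and the claim is the Yoneda lemma.

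Otherwise, let $K\subset N$ be spanned by the cells of positive degree. Let $N^\bullet$ be the \v{C}ech conerve of $N\to N/K$, and let $P^\bullet=\Sym_A(N^\bullet(1))$. The induction hypothesis applies to $N^q\simeq N/K\oplus K[1]^{\oplus q}$. Every map from $K$ to a connective module is null, so $h_{P^0}\to h_P$ is objectwise surjective on $\pi_0$. Its \v{C}ech nerve is $h_{P^\bullet}$. Hence $G_p(h_P)\simeq\Tot G_p(P^\bullet)$.

It remains to show that $G_p(P)\simeq\Tot G_p(P^\bullet)$. The sequence $P\otimes_A\LL_A\to\LL_P\to P\otimes_AN(1)$ gives the weight $w$ part of $G_p(P)$ a finite filtration, natural in $N$. Its pieces are natural retracts of functors $N\mapsto\wedge^j\LL_A\otimes_AN^{\otimes_Aw}$. Any exact functor $T$ between stable categories satisfies $T(N)\simeq\Tot T(N^\bullet)$, because it preserves \v{C}ech conerves and these are limit diagrams. Apply this in each of the $w$ variables, and use that $\Delta^{\mathrm{op}}$ is sifted.
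\end{proof}

\subsection{Formal integration}
\begin{defn}
A \defterm{cellular foliation} is a complete filtered algebra $B$ with $\gr B\simeq\Sym_A(N(1))$, where $A\in\cR$ and $N$ are finite cell. A \defterm{cellular thickening} is a formal thickening $X=\Spec A\to Y$ such that $\LL_Y$ is perfect and $A$ and $\LL_{X/Y}$ are finite cell. They define functors on $\cT$:
\[h_B(C)=\Map(B,C),\qquad h_Y(C)=Y(F^0C)\times_{Y(\gr^0C)}X(\gr^0C).\]
\end{defn}

\begin{prop}\label{prop:inv}
Let $B$ be a cellular foliation.
\begin{enumerate}
\item For $x\in h_B(C)$, the module $L_x=\LL_B\widehat\otimes_BC$ is a finite extension of shifts of $C$ and $C(1)$.
\item If a map $C\to C'$ in $\cT$ is inverted by $\aug$, then it is inverted by $h_B$.
\item The map $G_p(B)\to G_p(h_B)$ is an equivalence for all $p\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{lm:def}, we may take $B=P^Q$, where $P$ has finitely many generators, all of weight $0$ or $1$. After truncating a strict model of $C$, we may assume that it lives in degrees $\leq0$. Then $L_x$ is free on the de Rham differentials of the generators. The differential of a basis element involves only basis elements of higher degree. Filter by this degree.

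(2) Put $C_r=\DR(C'/C)/\DR^{\geq r}$, so that $C_1=C'$. The map $C_{r+1}\to C_r$ is a square-zero extension by the $C'$-module $M_r=\wedge^r\LL_{C'/C}[-r]$. By Lemma~\ref{lm:prozero}, $M_r$ is complete and $F^0M_r=\gr^0M_r=0$. Hence $F^1M_r=0$ too. By (1), the complex of maps from $L_x$ to $M_r$ vanishes for every $x\in h_B(C')$. So $\Map(B,C_{r+1})\simeq\Map(B,C_r)$ for all $r\geq1$.

It remains to see that $C\simeq\lim C_r$. Both sides are complete, so we pass to the associated graded map $D\to D'$, which is an equivalence in weight $0$. The Hodge filtration of $\DR(D'/D)$ is then finite in each weight, so this algebra commutes with the conservative base change along $D\to D_0$. We may therefore assume $D=D_0$. The Euler derivation $E$, which multiplies by the weight, is now $D$-linear. Cartan's formula $[d_\dR,\iota_E]=\mathcal L_E$ shows that $\DR(D'/D)$ is acyclic in positive weights, and in weight $0$ it is $D$.

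(3) Both sides are complete. By \eqref{eq:adj}, $\gr G_p(h_B)\simeq G_p(h_B\circ\rho)=G_p(h_{\gr B})$. Apply Lemma~\ref{lm:linear}.
\end{proof}

\begin{thm}\label{thm:int}
The contravariant functor $B\mapsto h_B$ on cellular foliations and the functor $(X\to Y)\mapsto h_Y$ on cellular thickenings are fully faithful and have the same essential image. Here morphisms of thickenings are commutative squares.
\end{thm}
\begin{proof}
\emph{Full faithfulness.} We have $\Map(h_B,h_{B'})=\Map(B',G_0(h_B))=\Map(B',B)$ by Proposition~\ref{prop:inv}(3). For thickenings, consider the formulas
\begin{gather*}
H(R\to R')=Y(R)\times_{Y(R')}X(R'),\\
X(R)=H(R\xrightarrow{=}R),\qquad Y(R)=H(R\to R_\red).
\end{gather*}
They are inverse equivalences between maps $X\to Y$ of functors on $\cR$ that are invertible on reduced algebras, and functors $H$ on $\cE$ satisfying
\begin{equation}\label{eq:H}
H(R\to R')\xrightarrow{\ \sim\ } H(R\to R_\red)\times_{H(R'\to R_\red)}H(R'\xrightarrow{=}R').
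\end{equation}
Moreover $h_Y=H\circ\aug$, and $\aug\colon\cT\to\cE$ is a localization by Lemma~\ref{lm:adic}. This proves full faithfulness.

\emph{From foliations to thickenings.} By Proposition~\ref{prop:inv}(2), $h_B=H\circ\aug$ for a functor $H$ on $\cE$. The formulas above give $X=\Spec\gr^0B$ and
\[Y(R)=\Map(B,\widetilde R).\]
We can compute $H$ on an extension using \emph{any} test algebra lying over it, and $\Map(B,-)$ preserves limits. We use this four times.
\begin{itemize}
\item The test algebra $\widetilde R\times_{\widetilde{R'}}R'(0)$ lies over $R\to R'$. It is connective by the surjectivity noted after Lemma~\ref{lm:adic}. This gives \eqref{eq:H}, so $h_B=h_Y$.
\item If $S=R\times_{R\oplus M[1]}R$, then $\widetilde R\times_{\widetilde{R\oplus M[1]}}\widetilde R$ is likewise a test algebra over $S\to S_\red$. So $Y$ preserves these pullbacks.
\item The levelwise truncation $\tau_{\leq r}\widetilde R$ lies over $\tau_{\leq r}R\to R_\red$, and these truncations have limit $\widetilde R$. So $Y$ is convergent.
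\item For a connective almost perfect $R$-module $M$, put $\widetilde M=M\otimes_R\widetilde R(1)$. Then $F^0\widetilde M=F^1\widetilde M=M$, and $\widetilde R\oplus\widetilde M$ is a test algebra over $R\oplus M\to R_\red$. The fibre of $Y(R\oplus M)\to Y(R)$ at $y$ is therefore
\[\Map_{\widetilde R}(L_y,\widetilde M)\simeq\Map_R(F^0L_y,M),\]
by Proposition~\ref{prop:inv}(1). The modules $F^0L_y$ are perfect and compatible with base change. So $Y$ has a perfect cotangent complex, with
\begin{equation}\label{eq:cot}
y^*\LL_Y=F^0L_y.
\end{equation}
\end{itemize}
By (D1), $f\colon X\to Y$ is a formal thickening. Let $x\colon B\to A(0)$ be the projection. Then $F^0L_x\to\gr^0L_x$ is the map $f^*\LL_Y\to\LL_X$, so $\LL_{X/Y}[-1]\simeq\gr^1L_x=N$. Thus the thickening is cellular.

\emph{From thickenings to foliations.} Given $X\to Y$, put $N=\LL_{X/Y}[-1]$ and $P=\Sym_A(N(1))$. By \eqref{eq:rho}, a point of $h_Y(\rho D)$ is a map $A\to D_0$ together with an $A$-linear map $\LL_{X/Y}\to D_1[1]$. So $h_Y\circ\rho\simeq h_P$, naturally in the thickening.

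Let $B=G_0(h_Y)$, a complete filtered algebra. By \eqref{eq:adj} and Lemma~\ref{lm:linear}, $\gr B\simeq G_0(h_P)\simeq P$. Hence $B$ is a cellular foliation, and the tautological map $h_Y\to h_B$ becomes an equivalence after composition with $\rho$. By the previous steps, it comes from a map of cellular thickenings. That map is an equivalence on $X$ and on $\LL_{X/Y}$, so it is an equivalence by (D2).
\end{proof}

\subsection{Lagrangian structures on foliations}
Let $P=\Sym_A(N(1))$, with $N$ finite cell. Since $\LL_P\otimes_PA=\LL_A\oplus N(1)$, restricting the underlying $2$-form gives a natural map
\begin{equation}\label{eq:Theta}
\Theta\colon\DR^{\geq2}(P)_1[2]\to N\otimes_A\LL_A.
\end{equation}
An \defterm{isotropic structure} on a cellular foliation $B$ is a point $\omega$ of $|F^1\DR^{\geq2}(B)[m+2]|$. Its leading term $\gr\omega$ is a closed form of weight $1$ on $\gr B$. We call $\omega$ \defterm{Lagrangian} if $\Theta(\gr\omega)\colon N^\vee\to\LL_A[m]$ is an equivalence. Let $\LagFol(A)$ be the space of Lagrangian cellular foliations with an equivalence $\gr^0B\simeq A$.

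\begin{thm}\label{thm:forms}
Under Theorem~\ref{thm:int}, isotropic structures on $B$ correspond naturally to isotropic structures on $X\to Y$, and the two Lagrangian conditions agree. In particular, $\LagFol(A)\simeq\LagThick(\Spec A,m)$ for finite cell $A$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:inv}(3) and Hodge completeness, $\DR^{\geq2}(B)\simeq\DR^{\geq2}(h_B)$. Write $h_B=H\circ\aug$ and apply \eqref{eq:adj} to $\adic\dashv\aug$. It shows that the map $F^0\to\gr^0$ for this filtered complex is the limit of the maps $\DR^{\geq2}(R)\to\DR^{\geq2}(R')$ over the points of $H$. The source and target functors $\cE\to\cR$ have right adjoints $R\mapsto(R\to R_\red)$ and $R\mapsto(R\xrightarrow{=}R)$. By \eqref{eq:adj} again, the limit is $\DR^{\geq2}(Y)\to\DR^{\geq2}(X)$. Taking fibres gives
\[F^1\DR^{\geq2}(B)\simeq\fib\big(\DR^{\geq2}(Y)\to\DR^{\geq2}(X)\big).\]

For $y\in Y(R)$, the comparison map on $2$-forms factors as $F^0\wedge^2\LL_B\to\wedge^2F^0L_y\to\wedge^2\LL_R$. By \eqref{eq:cot}, the underlying $2$-form of $Y$ at $y$ is thus obtained from that of $\omega$ by base change, followed by $F^0$. At $x\colon B\to A(0)$, its lift to
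\[F^1\wedge^2L_x=\fib(\wedge^2f^*\LL_Y\to\wedge^2\LL_X)\]
is the isotropy homotopy. Passing to $\gr^1$ identifies $\TT_{X/Y}\to\LL_X[m-1]$ with a shift of $\Theta=\Theta(\gr\omega)$. So a Lagrangian thickening gives a Lagrangian foliation.

Conversely, suppose $\Theta$ is an equivalence. The conservative functors $\gr$ and $-\otimes_{\gr B}A$ turn the map $\LL_B^\vee(1)\to\LL_B[m]$ defined by $\omega$ into the sum of $\Theta$ and its transpose. So this map is an equivalence. Base change and $F^0$ show that $\TT_Y\to\LL_Y[m]$ is an equivalence at every point.

For the last claim, every Lagrangian thickening of $\Spec A$ is cellular, since $\LL_{X/Y}\simeq\TT_A[1-m]$.
\end{proof}

\section{Lagrangian foliations and Poisson structures}\label{sec:euler}

Fix a strict finite cell algebra $A\in\cR$. We use the Euler derivation $E$ twice, first to fix the leading term of a Lagrangian foliation and then to classify the higher terms. Contraction with $E$ is used in a similar way in \cite{Roy,PS}.

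\subsection{The leading term}
\begin{lm}\label{lm:lead}
Consider the space of pairs $(N,\omega)$, where $N$ is a finite cell $A$-module and $\omega\in|\DR^{\geq2}(\Sym_A(N(1)))_1[m+2]|$ has $\Theta(\omega)$ invertible. This space is contractible.
\end{lm}
\begin{proof}
On strict models, \eqref{eq:Theta} applies $\iota_E$ to the $2$-form component. It sends $d_\dR\xi\,d_\dR a$ to $\pm\xi\,d_\dR a$ for $\xi\in N$ and $a\in A$, so it maps onto $N\otimes_A\Omega^1_A$. Its kernel is stable under $\iota_E$. This operator is a contracting homotopy on the kernel, because $\mathcal L_E$ is the identity in weight $1$. So \eqref{eq:Theta} is an equivalence. The space in question is therefore the space of modules $N$ with an equivalence $N^\vee\simeq\LL_A[m]$, which is contractible.
\end{proof}

\subsection{The canonical form}\label{ssec:can}
Let $P\to P'$ be a map of strict graded Poisson algebras. The \defterm{Poisson complex} $\CP(P,P')$ consists of the Chevalley--Eilenberg cochains of $P[m]$ with values in $P'$ that are derivations in each argument. Up to a shift of weights, its $p$-cochains are
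\[\CP^p(P,P')=\Hom_P\big(\Sym^p_P(\Omega^1_P[m+1]),P'\big).\]
It is an algebra with $\CP^0=P'$. Sending $d_\dR f$ to the Chevalley--Eilenberg differential of $f$ defines Lichnerowicz's map
\[\mu\colon\Omega(P')\to\CP(P,P').\]
This map preserves weights and is $P[m]$-equivariant. By the Jacobi identity, the bracket is a $P[m]$-invariant cocycle $\Pi\in\CP^2(P,P')$. It has weight $1$ and total degree $m+2$.

Now let $P=\Pol(A)$. If $A$ has generators $x_i$, then $P=A[\xi_i]$ is a finite cell graded algebra, with $\xi_i$ of weight $1$ and $\{\xi_i,x_j\}=\delta_{ij}$. Hence $\mu\colon\Omega(P)\to\CP(P,P)$ is an isomorphism. The form
\[\omega=\mu^{-1}(\Pi)=\sum_i\pm\,d_\dR x_i\,d_\dR\xi_i\]
is strictly closed and $P[m]$-invariant, and $\Theta(\omega)$ is invertible. The map $v\mapsto\iota_v\omega$ is an isomorphism from $\Der(P)_w$ to a shift of $\Omega^1(P)_{w+1}$, and it sends $\{f,-\}$ to $\pm d_\dR f$.

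By invariance, $\omega$ remains a cocycle after twisting by any simplex $\pi$ of $\MC(\fg_P)$. By \eqref{eq:DRtwist}, it is a Lagrangian structure on $P^\pi$.

\subsection{The affine case}
\begin{thm}\label{thm:affine}
For $P=\Pol(A)$, the map $\pi\mapsto(P^\pi,\omega)$ is an equivalence $\MC(\fg_P)\to\LagFol(A)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lm:lead}, $\LagFol(A)$ is equivalent to the space of pairs $(B,\omega')$ together with an equivalence $(\gr B,\gr\omega')\simeq(P,\omega)$. It therefore maps to $\Def(P)$. By \eqref{eq:DRtwist}, the fibre over $P^Q$ is the fibre at $\omega$ of
\begin{equation}\label{eq:fibre}
\big|F^1\Omega^{\geq2}(P)^Q[m+2]\big|\to\big|\Omega^{\geq2}(P)_1[m+2]\big|.
\end{equation}

Regard $V=\Omega^{\geq2}(P)[m+1]$, with weights lowered by one, as an abelian dg Lie algebra. Then $\omega$ is a Maurer--Cartan element of weight $0$ in $\Der(P)\ltimes V$. Twist the differential by it, and let $\fh$ be the part of positive weight. A simplex of $\MC(\fh)$ consists of a simplex $Q$ of $\MC(\fd)$ and a cocycle $\omega+\eta$ of degree $m+2$ in $F^1\Omega^{\geq2}(P)^Q$, with $\eta\in F^2$. So we have a map
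\[\MC(\fh)\to\LagFol(A),\qquad(Q,\eta)\mapsto(P^Q,\omega+\eta).\]
It lies over the equivalence $\MC(\fd)\to\Def(P)$ of Lemma~\ref{lm:def}. The projection $\MC(\fh)\to\MC(\fd)$ is a Kan fibration. Its fibre at a vertex $Q$ is the simplicial set of cocycles in $F^1\Omega^{\geq2}(P)^Q\widehat\otimes\nabla_\bullet$ that lift $\omega$, which is the standard model for the fibre of \eqref{eq:fibre}. Hence $\MC(\fh)\simeq\LagFol(A)$.

Since $\omega$ is invariant, $f\mapsto(\{f,-\},0)$ is a map of dg Lie algebras $\fg_P\to\fh$, and it induces the map in the statement. Its cone in weight $w\geq1$ is a shift of the total complex of \eqref{eq:key}. We have $\mathcal L_v\omega=\pm d_\dR\iota_v\omega$, so $v\mapsto\iota_v\omega$ identifies this cone with a shift of $\Omega(P)_{w+1}$. The operator $\iota_E/(w+1)$ contracts that complex. Thus $\fg_P\to\fh$ is a quasi-isomorphism, and $\MC(\fg_P)\simeq\MC(\fh)$.
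\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $X_\dR(R)=X(R_\red)$. A thickening of $X$ has a canonical map to $X_\dR$, given by $Y(R)\to Y(R_\red)\simeq X(R_\red)$. Its restriction to an open $U\subset X$ is $Y|_U=Y\times_{X_\dR}U_\dR$. This is a formally \'etale subfunctor of $Y$, so Lagrangian structures restrict to it.

\subsection{Functoriality}
The form $\omega$ was written in coordinates, which cannot be chosen compatibly on all open sets. The bracket $\Pi$ is strictly functorial, so we use it instead.

Call a strict graded Poisson algebra \defterm{admissible} if it is cofibrant as a graded algebra and weakly equivalent to $\Pol(A)$ for some finite cell $A\in\cR$. Let $\cG$ be a small strict category of admissible algebras, whose morphisms are Poisson maps $P\to P'$ inducing open immersions $\Spec P'_0\to\Spec P_0$.

\begin{lm}\label{lm:mu}
For $P\to P'$ in $\cG$, the map $\mu\colon\Omega^{\geq2}(P')\to\CP^{\geq2}(P,P')$ is a quasi-isomorphism.
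\end{lm}
\begin{proof}
Consider the maps
\[\LL_P\otimes_PP'\xrightarrow{\,a\,}\LL_{P'}\simeq\TT_{P'}(1)[-m]\xrightarrow{\,b\,}\TT_P\otimes_PP'(1)[-m],\]
where the middle equivalence is given by the bracket of $P'$. The composite is given by the bracket of $P$, so it is an equivalence too. After base change to $P'_0$, all terms lie in weights $0$ and $1$. Since $P_0\to P'_0$ is \'etale, $a$ becomes an equivalence in weight $0$, and its transpose $b$ becomes one in weight $1$. Hence $a$ and $b$ are equivalences. So $\mu$ is a quasi-isomorphism on $1$-forms. As $\LL_P$ is perfect, taking symmetric powers gives the claim for $p$-forms, and hence for the product over $p\geq2$.
\end{proof}

\begin{prop}\label{prop:nat}
There is an equivalence $\MC(\fg_P)\simeq\LagThick(\Spec P_0,m)$, natural in $P\in\cG$.
\end{prop}
\begin{proof}
Enlarge $\cG$ so that each object is joined by weak equivalences in $\cG$ to some $\Pol(A)$, with $A$ strict and finite cell. Let $W(P)$ be the product total complex of the cosimplicial graded complex
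\[[r]\longmapsto\prod_{P\to P^{(0)}\to\cdots\to P^{(r)}}\CP^{\geq2}(P^{(0)},P^{(r)}),\]
where the product is over chains in $\cG$. It is a $\fg_P$-module, strictly functorial in $P$. The brackets of the algebras $P^{(0)}$ form a natural invariant cocycle $\Pi\in W(P)$. The maps $\mu$ give a natural equivariant map $\Omega^{\geq2}(P)\to W(P)$.

This map is a quasi-isomorphism. Indeed, by Lemma~\ref{lm:mu} we may replace each factor by $\Omega^{\geq2}(P^{(r)})$. The result is the Bousfield--Kan complex for the homotopy limit of $\Omega^{\geq2}$ over $\cG_{P/}$, and this category has the initial object $P$.

Twisting by a $q$-simplex $\pi$ of $\MC(\fg_P)$ gives maps
\[k[-m-2]\xrightarrow{\ \Pi\ }F^1W(P)^\pi\xleftarrow{\ \sim\ }F^1\Omega^{\geq2}(P)^\pi,\]
strictly functorial in $(P,q,\pi)$. By \eqref{eq:DRtwist}, they define a functorial isotropic structure on $P^\pi$. For $P=\Pol(A)$, the projection $W(P)\to\CP^{\geq2}(P,P)\cong\Omega^{\geq2}(P)$ is an equivariant retraction sending $\Pi$ to $\omega$. In this case, then, we recover the Lagrangian structure of Section~\ref{ssec:can}. The leading term is independent of $\pi$ and compatible with weak equivalences, so the structure is Lagrangian for every $P$.

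Theorems~\ref{thm:int} and~\ref{thm:forms} now give Lagrangian thickenings of $\Spec P_0$, functorially in $(P,q,\pi)$. Consider a map of Lagrangian thickenings $Y'\to Y$ that lies over an open immersion $U'\to U$ and is compatible with the forms. It induces an equivalence $Y'\simeq Y|_{U'}$ by (D2), because the forms identify both relative tangent complexes with $\LL_{U'}[m-1]$. We have therefore defined a natural transformation
\[\MC(\fg_P)\to\LagThick(\Spec P_0,m).\]
It is an equivalence at each $\Pol(A)$ by Theorems~\ref{thm:forms} and~\ref{thm:affine}. Both sides invert weak equivalences, so it is an equivalence at every $P$.
\end{proof}

\subsection{Descent for Lagrangian thickenings}
\begin{prop}\label{prop:desc}
The presheaf $U\mapsto\LagThick(U,m)$ is a Zariski sheaf on $X$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:lafp} and (D3), we may work in the $\infty$-topos of Zariski sheaves on $\cR^{\mathrm{op}}$. An open cover $\{U_i\}$ of $U$ gives a cover of $U_\dR$ by the subobjects $(U_i)_\dR$. By descent in an $\infty$-topos \cite[\S6.1.3]{HTT}, factorizations $U\to Y\to U_\dR$ glue uniquely along this cover, and $Y$ is the colimit of its restrictions to the finite intersections.

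Convergence, the conditions in (D1), and invertibility of $U\to Y$ on reduced algebras can all be checked over one point of $U(R_\red)$ at a time. They are local on $\Spec R$, because $Y$ is a sheaf and perfect complexes glue. Locally, the point lies in some $U_i$. So $Y$ is a formal thickening with perfect cotangent complex if all the $Y|_{U_i}$ are. Isotropic structures glue because closed forms are a sheaf \cite[Proposition 1.11]{PTVV}. Finally, non-degeneracy is a local condition.
\end{proof}

\subsection{Proof of the theorem}
\begin{thm}\label{thm:main}
Let $X$ be a derived scheme locally of finite presentation over $k$, and let $n$ be an integer. Then
\[\Pois(X,n)\simeq\LagThick(X,n+1).\]
\end{thm}
\begin{proof}
Let $\cU$ be the poset of affine opens whose algebra is finite cell. It is a basis of $X$, by the argument for \cite[Theorem 7.4.3.18]{HA}. Indeed, let $A$ be of finite presentation and let $A'\to A$ be a sufficiently high finite skeleton. Then $\LL_{A/A'}$ is a shifted projective module of finite rank. On any principal open where this module is free, finitely many further cells complete the presentation.

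Rectify the functor $U\mapsto\Pol(U)$ on $\cU$ to a strict functor with values in cofibrant $\mathbb Z$-graded Poisson algebras \cite[Proposition 1.3.4.25]{HA}. Its values are cofibrant as graded algebras. To see this, note that a cell Poisson algebra is the free commutative algebra on a basis of Lie words in its cells. Ordering these words by their multisets of letters makes it a cell algebra. So the values are admissible, and Proposition~\ref{prop:nat} gives an equivalence
\[\Pois(U,n)\simeq\LagThick(U,m),\]
natural in $U\in\cU$.

Both sides are restrictions of Zariski sheaves on $X$, by Section~\ref{ssec:pois} and Proposition~\ref{prop:desc}. Locally, the space underlying $X$ is Noetherian of finite Krull dimension. Sheaves on it are therefore hypercomplete \cite[\S7.2]{HTT}, and so they are determined by their restriction to a basis. Taking the limit over $\cU$ proves the theorem.
\end{proof}

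\end{document}
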